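\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\hK}{\widehat K}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title{Adelic direct images for symbols\\ in arbitrary dimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $f:X\to S$ be a proper surjective morphism of integral excellent schemes with $S$ regular, and let $d$ be the dimension of its generic fibre. To each full flag $\Delta$ on $X$ over a point $s\in S$ of codimension one we attach a relative symbol
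$$f_*^\Delta:K_{n+d}(K_\Delta)\longrightarrow \hK_n(F_s).$$
Here $K_\Delta$ is the product of the $(d+1)$-dimensional local fields of the flag, $F_s$ is the local field of $s$, and $\hK_n$ is a completed $K$-group with $\hK_1(F_s)=F_s^*$. We prove the reciprocity laws for these symbols and assemble them into a morphism of adelic complexes. There is no restriction on $d$, on $n$, on the characteristic (equal or mixed), or on the singularities of $X$ and $f$.

Osipov \cite{O} carried out this programme for $n=1$ and a smooth surface fibred over a smooth curve in characteristic zero. At a curve in a fibre his symbol is the inverse of Kato's residue homomorphism \cite{Ka}. Liu \cite{L} proved the reciprocity laws on arithmetic surfaces, and Chinburg, Pappas and Taylor \cite{CPT} constructed an adelic direct image on them. Families of curves over a general affine base are treated in \cite{O2}. All these laws have relative dimension one. In higher dimension, reciprocity laws are known for varieties over a field and, for the Contou-Carr\`ere symbol, for constant families \cite{OZ,MY,BGW}. In our setting a flag can enter the fibre at any of $d+1$ steps, and the laws have to relate flags that enter it at different steps.

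The first section sets up residue maps on the $K$-groups of adelic rings. The excision isomorphism used there also underlies Kim's adelic descent theorem \cite{Ki}. The idea of deducing reciprocity from localization sequences is taken from \cite{MY,BGW}.

The second section contains the main result, Theorem~\ref{t1}, and the reciprocity laws (Corollaries~\ref{c1} and~\ref{c2}). Theorem~\ref{t2} computes the symbol at any flag through Kato's residue and the higher Contou-Carr\`ere symbol of \cite{GO}. Corollary~\ref{c3} extends to all $d$ the two identities of \cite[Theorem 1]{O}, so Osipov's symbol is a special case of ours.

In the third section we prove that the $K_n$-groups of the complete adelic rings resolve the sheaf $\mathcal K_n$ on a smooth variety of any dimension over any field (Theorem~\ref{t3}). Complete adelic resolutions, defined by restricted products, were known for surfaces \cite{O,Br}. Gorchinskiy \cite{G} found a resolution by non-complete adeles in any dimension over an infinite perfect field; it does not come with direct images. We then show that our symbols give the Gysin maps to $H^0(S,\mathcal K_n)$ and $H^1(S,\mathcal K_n)$ (Theorem~\ref{t4}). These are all the Gysin maps if $S$ is a curve or $n=1$. One would like such a local formula in every degree. Theorem~\ref{t5} shows that this is impossible: for cycles of codimension $p\ge2$ on $S$, a local formula exists exactly when $f$ is finite over all points of codimension $p$.

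Two limitations remain. For $n\ge3$ the reciprocity laws are proved in completed Quillen $K$-groups, not in Milnor $K$-groups. Theorem~\ref{t3} is proved only over a field.

\section{Adeles and residue maps.}

Base schemes are noetherian, separated and of finite dimension, and $X$ is integral and excellent. We write $K(T\on Z)$ for the nonconnective $K$-theory of perfect complexes on $T$ supported on the preimage of $Z$. We use its localization, additivity and continuity properties \cite{TT}. All boundary maps are normalized, by a sign depending only on the degree, so that for a discrete valuation $\partial\{a_1,\dots,a_{m-1},\pi\}=\{\bar a_1,\dots,\bar a_{m-1}\}$.

\subsection{Adelic rings.}

A {\em flag} is a sequence of distinct points of $X$, each a specialization of the preceding one. Its {\em type} is the set of their codimensions. Let $M$ be a set of flags of one type, and put ${}_xM=\{\Gamma:(x,\Gamma)\in M\}$. Beilinson's groups $\A(M,\F)$ commute with filtered colimits of quasi-coherent sheaves $\F$. For coherent $\F$ they are defined by
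\begin{equation}\label{rec}
\A(M,\F)=\prod_x\varprojlim_j\A({}_xM,\F_x/\m_x^j\F_x),
\end{equation}
where the empty flag gives global sections. We recall two facts from \cite{Be,H}.
\begin{enumerate}
\item The functor $\A(M,-)$ is exact. It turns a finite partition of $M$ into a product. It is unchanged if $X$ is replaced by an open set containing the flags of $M$.
\item $\A(M)=\A(M,\OO_X)$ is a ring. Inserting a point in the flags gives ring homomorphisms, the {\em face maps}. They commute with each other and with the product decompositions.
\end{enumerate}
If the flags of $M$ lie in an affine open set $U$, exactness gives $\A(M,\F)=\A(M)\otimes_{\OO(U)}\F(U)$. Any $M$ has a finite partition into such sets. So $\Spec\A(M)$ is flat and affine over $X$.

For a finite morphism $g$ we have
\begin{equation}\label{fin}
\A(M,g_*\F)=\A(g^{-1}M,\F).
\end{equation}
This follows from (\ref{rec}) by induction on the length of the flags, since the completion of $g_*\F$ at a point is the product of the completions of $\F$ at the points above it.

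Let $\A_I$ be the ring of all flags of type $I$. For $I=\emptyset$ we read $\Spec\A_I$ as $X$. We write $[q,r]=\{q,\dots,r\}$ and denote unions of types by juxtaposition.

Let $\Delta=(x_0,\dots,x_p)$ have type $[0,p]$. The ring $\A(x_j,\dots,x_p)$ is noetherian, semilocal and complete. Its quotient $K_\Delta^{(j)}$ by $\m_{x_j}$ is a finite product of $(p-j)$-dimensional local fields (see \cite{Y,Mo}). Put $K_\Delta=K_\Delta^{(0)}$. For $j<p$, the ring $K_\Delta^{(j)}$ is the total fraction ring of a one-dimensional ring with residue ring $K_\Delta^{(j+1)}$. Localization for coherent sheaves therefore gives the {\em tame maps}
$$\tau:K_m(K^{(j)}_\Delta)\to K_{m-1}(K^{(j+1)}_\Delta).$$
They are tame symbols followed by norms, so they are also defined on Milnor $K$-groups.

\subsection{Residue maps.}

\begin{lemma}\label{exc}
Let $\mathfrak a$ be an ideal of a noetherian ring $A$. Let $B\to B'$ be a map of flat $A$-algebras that is an isomorphism modulo $\mathfrak a$. Then $K(B\on V(\mathfrak a))\to K(B'\on V(\mathfrak a))$ is an equivalence.
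\end{lemma}
\begin{proof}
This is a form of \cite[2.6.3]{TT}. Let $P$ be the Koszul complex on generators of $\mathfrak a$. Its base changes generate the two categories of perfect complexes with supports \cite[Proposition 6.1]{BN}. The cohomology of $P^\vee\otimes P$ is killed by $\mathfrak a$. By flatness, $P^\vee\otimes P\otimes B\to P^\vee\otimes P\otimes B'$ is a quasi-isomorphism. Hence the categories are equivalent.
\end{proof}

Let $T$ be flat and affine over $X$, and put $T_x=T\times_X\Spec\OO_{X,x}$. Let $K^{(q)}(T)$ be the colimit of $K(T\on Z)$ over the closed $Z\subset X$ of codimension at least $q$. By localization and continuity, $K^{(q)}/K^{(q+1)}$ is the sum of the spectra $K(T_x\on x)$ over the points $x$ of codimension $q$ (compare \cite{Ba}). The boundary maps $\partial$ then give a complex
$$G_n^q(T)=\bigoplus_{\operatorname{codim}x=q}K_{n-q}(T_x\on x),\qquad q\ge0,$$
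natural in $T$. The map $\iota:K_n(T)\to G^0_n(T)$ satisfies $\partial\iota=0$. If $X$ is regular, $G_n^\bullet(X)$ is its Gersten complex. We usually omit $n$ and write $G^q(I)$ for $G^q(\Spec\A_I)$.

Let $x$ have codimension $q$, and apply (\ref{rec}) to the coherent subsheaves of $k(x)$. If $\min I<q$, we find that the fibre of $\Spec\A_I$ over $x$ is empty, so $G^q(I)=0$. If all elements of $I$ exceed $q$, we find that the face map $\A_I\to\A_{qI}$ is an isomorphism on the fibres over $x$. By Lemma~\ref{exc} it induces an isomorphism
$$e:G^q(I)\xrightarrow{\ \sim\ }G^q(qI).$$

\begin{defin}[Residue maps]
If $q\le r$ and all elements of $I$ exceed $r$, put
$$\nu_{q,r}=e^{-1}(\partial e^{-1})^{r-q}:G^q([q,r]I)\to G^r(I).$$
\end{defin}
These maps commute with the face maps in $I$.

\begin{lemma}\label{face}
Let $q<r$, and let $\beta'\in G^q([q,r]I)$ be the image of $\beta\in G^q(([q,r]\setminus j)I)$. Then
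$$\nu_{q,r}\beta'=\begin{cases}\nu_{q+1,r}\,\partial\beta,& j=q,\\ 0,&q<j<r,\\ \partial\,\nu_{q,r-1}\beta,&j=r.\end{cases}$$
\end{lemma}
\begin{proof}
If $j=q$, then $\beta'=e\beta$. If $j>q$, put $\gamma=\nu_{q,j-1}\beta$. Naturality gives $\partial\nu_{q,j-1}\beta'=e\,\partial\gamma$, that is, $\nu_{q,j}\beta'=\partial\gamma$. This is the claim for $j=r$. For $j<r$ the next step gives $\partial\partial\gamma=0$.
\end{proof}

For a set $M$ of flags of type $I$, let $\beta\mapsto\beta_M$ be the projector defined by the direct factor $\A(M)$ of $\A_I$. Call a homomorphism $\lambda$ on $G^q(I)$ or on $K_n(\A_I)$ {\em summable} if for each $\beta$ there is a finite set $M_0$ such that $\lambda(\beta_M)=0$ whenever $M\cap M_0=\emptyset$. In that case $\lambda(\beta)=\sum_\Delta\lambda(\beta_\Delta)$, and the sum is finite.

\begin{lemma}\label{sum}
If $\lambda$ is summable, so are $\lambda e^{-1}$ and $\lambda\phi$ for any map $\phi$ natural in $T$. Every homomorphism on $G^q(\emptyset)$ is summable.
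\end{lemma}
\begin{proof}
Natural maps commute with the projectors, and the empty type has just one flag. For $\lambda e^{-1}$ we may assume that $\beta$ lies in the summand of one point $x$. Then $e^{-1}(\beta_M)=(e^{-1}\beta)_{{}_xM}$, because the two idempotents agree on the fibre over $x$. If $M_0$ serves for $e^{-1}\beta$, the flags $(x,\Gamma)$ with $\Gamma\in M_0$ serve for $\beta$.
\end{proof}

\begin{remark}\label{formal}
The construction of $\nu_{q,r}$ and Lemmas~\ref{face} and~\ref{sum} use only the following. The complex $G^\bullet(T)$ is natural in $T$ and takes finite disjoint unions to sums. Its terms are direct sums over points $x$. The summand at $x$ inverts every map that is an isomorphism on the fibres over $x$. We shall apply them to other complexes with these properties.
\end{remark}

\begin{defin}[$K$-adeles]
The complex $K_n(\mathcal A_X)$ has the group $\bigoplus_{|I|=p+1}K_n(\A_I)$ in degree $p\ge0$. The component of its differential $\delta$ from $I\setminus j$ to $I$ is the face map times $(-1)^{\#\{i\in I\,:\,i>j\}}$. Let $\nu:K_n(\mathcal A_X)\to G_n^\bullet(X)$ be $\nu_{0,p}\,\iota$ on the type $[0,p]$ and zero on the other types.
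\end{defin}

\begin{prop}\label{nu}
The map $\nu$ is a morphism of complexes, and it is summable. For a flag $\Delta$ of type $[0,p]$, its restriction to $K_n(K_\Delta)$, followed by $K_{n-p}(\OO_{X,x_p}\on x_p)\to K_{n-p}(k(x_p))$, equals $\tau^p$.
\end{prop}
\begin{proof}
The first two claims follow from Lemmas~\ref{face} and~\ref{sum} and from $\partial\iota=0$. The rings of a single flag are noetherian, so we may pass from perfect to coherent complexes. This commutes with boundary maps and flat pull-backs. By d\'evissage it turns each $\partial e^{-1}$ into $\tau$.
\end{proof}

\section{Relative symbols and reciprocity laws.}

Let $f:X\to S$ and $d$ be as in the introduction, and put $N=d+1$. Let $F$ be the function field of $S$ and $X_\eta$ the generic fibre. Points of $X_\eta$ are called {\em horizontal}. Fix a point $s\in S$ of codimension one. Let $O=\OO_{S,s}$, with uniformizer $t$ and residue field $\kappa$, and let $F_s=\Frac\widehat O$.

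The scheme $X_O=X\times_S\Spec O$ is flat over $O$, and its special fibre $X_s$ has pure dimension $d$. A point of codimension $q$ in $X_s$ has codimension $q+1$ in $X$. A {\em full flag over $s$} is a flag $(x_0,\dots,x_N)$ of type $[0,N]$ with $f(x_N)=s$.

For $T$ flat over $O$, a closed set $Z\subset V(t)$ and $i\ge1$, put
$$E^i(T,Z)=\cofib\bigl(K(T\on Z)\to K(T/t^i\on Z)\bigr),\qquad E^i(T)=E^i(T,V(t)).$$
This is the construction of continuous $K$-theory (see \cite{KST}), taken at a finite level. The spectrum $K(T[1/t])$ is the cofibre of $K(T\on V(t))\to K(T)$. So reduction modulo $t^i$ induces a map $\spe:K(T[1/t])\to E^i(T)$.

\begin{defin}[Completed $K$-groups]
Put $\hK_n(O)=\varprojlim K_n(O/t^i)$ and $\hK_n(F_s)=\varprojlim\pi_nE^i(O)$, with the inverse limit topology. Let $b:\hK_n(F_s)\to K_{n-1}(\kappa)$ be the boundary map.
\end{defin}

Lemma~\ref{exc} gives $E^i(O)=E^i(\widehat O)$. Hence there is a map $K_n(F_s)\to\hK_n(F_s)$, and its composite with $b$ is the tame symbol.

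\begin{prop}\label{hat}
If $O$ contains a field or $n\le2$, the sequence
$$0\to\hK_n(O)\to\hK_n(F_s)\xrightarrow{\,b\,}K_{n-1}(\kappa)\to0$$
is exact. In particular, $\hK_1(F_s)=F_s^*$.
\end{prop}
\begin{proof}
For $m\le n$ the map $K_m(\widehat O)\to K_m(\kappa)$ is onto: use a coefficient field, or lift symbols. Since $[\kappa]=0$ in $K_0(\widehat O)$, the projection formula shows that the transfer $K_m(\kappa)\to K_m(\widehat O)$ vanishes. So the sequence is exact at each level $i$, and it is left exact in the limit. Also $K_n(F_s)$ already maps onto $K_{n-1}(\kappa)$.
\end{proof}

\subsection{The theorems and their corollaries.}

\begin{theorem}\label{t1}
For every $n\ge0$ and every full flag $\Delta$ over $s$ there is a canonical homomorphism $f_*^\Delta:K_{n+d}(K_\Delta)\to\hK_n(F_s)$ with the following properties.
\begin{enumerate}
\item For every $\alpha\in K_{n+d}(\A_{[0,N]})$ the series $f_*^s(\alpha)=\sum_{\Delta\text{ over }s}f_*^\Delta(\alpha_\Delta)$ converges.
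\item $b\circ f_*^\Delta=\Nm_{k(x_N)/\kappa}\circ\,\tau^N$.
\item If $\alpha$ is the image of $\beta\in K_{n+d}(\A_{[0,N]\setminus j})$, then in $\hK_n(F_s)$
$$f_*^s(\alpha)=\begin{cases}(-1)^d\,v_s(\beta),&j=0,\\ 0,&0<j<N,\\ h(\beta),&j=N.\end{cases}$$
Here $h(\beta)=\sum_\Gamma\Nm_{k(x_d)/F}\tau^d(\beta_\Gamma)\in K_n(F)$, the sum being over the horizontal flags $\Gamma=(x_0,\dots,x_d)$. The map $v_s$ is a homomorphism to $\hK_n(O)$ that depends only on the part of $\beta$ on flags in $X_s$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{pf1}. Property 3, applied to an element $\beta$ concentrated on one flag, gives the next two corollaries. Both apply in particular to $\beta\in K_{n+d}(k(X))$.

\begin{cor}[Reciprocity around a flag with a gap]\label{c1}
Let $0<j<N$, and let $\Gamma$ be a flag of type $[0,N]\setminus j$ ending over $s$. For $\beta\in K_{n+d}(\A(\Gamma))$, the series $\sum_{\Delta\supset\Gamma}f_*^\Delta(\beta)$ converges to $0$.
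\end{cor}

\begin{cor}[Reciprocity in the last point]\label{c2}
Let $\Gamma=(x_0,\dots,x_d)$ have type $[0,d]$, and let $\beta\in K_{n+d}(\A(\Gamma))$. Consider the series $\sum f_*^\Delta(\beta)$ over the full flags $\Delta\supset\Gamma$ over $s$. If $x_d\in X_s$, it converges to $0$. If $x_d$ is horizontal, it equals the image of $\Nm_{k(x_d)/F}\tau^d\beta\in K_n(F)$.
\end{cor}

To state the explicit formulas, put $B_0=\widehat O$ and $D_j=B_{j-1}[[u_j]]$. Let $B_j$ be the $t$-adic completion of $D_j[1/u_j]$, and let $L_j=B_j[1/t]$. Then $B_j$ is a complete discrete valuation ring with uniformizer $t$, and
$$B_j/t^i=(O/t^i)((u_1))\cdots((u_j)).$$
For a discretely valued field $L$, let $U^i\subset K^M_m(L)$ be generated by the symbols with an entry in $1+\m_L^i$. Put $\hK^M_m(L)=\varprojlim K^M_m(L)/U^i$. These quotients do not change when $L$ is completed.

We use the following theorem of Kato (\cite{Ka}; see also \cite[Theorem 2.1]{L}). Let $P$ run over the primes of height one of $D_j$ other than $(t)$. Then the map
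\begin{equation}\label{kato}
\sum_P\Nm_{k(P)/L_{j-1}}\partial_P:K^M_{m+1}(\Frac D_j)\to K^M_m(L_{j-1})
\end{equation}
sends $U^i$ into $U^i$, for the $t$-adic valuations. It therefore induces $\rho_j:\hK^M_{m+1}(L_j)\to\hK_m^M(L_{j-1})$.

The map $\spe:K_m^M(L_j)\to\pi_mE^i(B_j)$ kills $U^{i+1}$. Indeed, for $y\in t^iB_j$ the Steinberg relation gives
$$\{1-ty,\,t\}=\Bigl\{\frac{1-ty}{1-y},\ \frac{t-1}{1-y}\Bigr\}.$$
So every element of $U^{i+1}$ is a sum of symbols of units with an entry in $1+t^iB_j$, and such symbols vanish in $K_m(B_j/t^i)$. In particular we obtain a map $\hK_n^M(F_s)\to\hK_n(F_s)$.

\begin{theorem}[Explicit formulas]\label{t2}
Let $\Delta$ be a full flag over $s$ with last horizontal point $x_q$. Put $r=d-q$ and $y_j=x_{N-j}$. Choose $u_1,\dots,u_r\in\OO_{X,x_N}$ such that $u_j$ vanishes at $y_{j-1}$ but not at $y_j$. These elements make $K_\Delta^{(q)}$ a finite $L_r$-algebra. Put $\rho=\rho_1\cdots\rho_r$.
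\begin{enumerate}
\item On $K^M_{n+d}(K_\Delta)$ the map $f_*^\Delta$ is
\begin{equation}\label{expl}
(-1)^r\,\rho\circ\Nm_{K_\Delta^{(q)}/L_r}\circ\,\tau^q,
\end{equation}
followed by $\hK_n^M(F_s)\to\hK_n(F_s)$.
\item For $n=1$ the map $\rho:K^M_{r+1}(L_r)\to F_s^*$ is determined by
$$\rho\{c,\phi_1,\dots,\phi_r\}=c^{\det(w(\phi_1),\dots,w(\phi_r))},\qquad
\rho\{\phi_0,\dots,\phi_r\}\equiv CC_r(\phi_0,\dots,\phi_r)\bmod t^i$$
for all $c\in F_s^*$, $\phi_j\in B_r^*$ and $i\ge1$. Here $w(\phi)\in\mathbb Z^r$ is the exponent of the leading monomial of $\phi\bmod t$, and $CC_r$ is the Contou-Carr\`ere symbol over $O/t^i$.
\end{enumerate}
\end{theorem}

The symbol $CC_r$ is by definition the composite of $r$ boundary maps of the form $K_{m+1}(A((u)))\to K_m(A)$. Gorchinskiy and Osipov \cite{GO} proved that over a $\mathbb Q$-algebra
\begin{equation}\label{cc}
CC_r(\varepsilon,\phi_1,\dots,\phi_r)=\exp\res_u(\log\varepsilon\cdot\dlog\phi_1\wedge\dots\wedge\dlog\phi_r).
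\end{equation}
This applies to every $\varepsilon\in B_r^*$ whose reduction modulo $t$ has leading term $1$. For $r=1$ we recover the table of \cite[Theorem 2]{O}. The congruence in item 2 for $r=1$ is due to P\'al \cite{P}.

\begin{cor}[Duality identities]\label{c3}
Let $\alpha\in K^M_{d+1}(K_\Delta)$, so that $f_*^\Delta\alpha\in F_s^*$.
\begin{enumerate}
\item For all $\xi\in F_s^*$ we have $\partial\{\xi,f_*^\Delta\alpha\}=\Nm_{k(x_N)/\kappa}\tau^N(\{\xi\}\cdot\alpha)$.
\item Let $S$ be a curve over a field $k$ of characteristic zero. Then for all $\zeta\in F_s$
$$\res_s(\zeta\dlog f_*^\Delta\alpha)=\res_\Delta(\zeta\dlog\alpha).$$
The residues include the traces to $k$, and $\dlog\{z_1,\dots,z_N\}$ has residue $1$ on $k((z_1))\cdots((z_N))$.
\end{enumerate}
\end{cor}
\begin{proof}
1. Each map in (\ref{expl}) is left linear over $K^M_*(F_s)$. Apply property 2 of Theorem~\ref{t1}, with $n=2$, to $\{\xi\}\cdot\alpha$.

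2. Residues commute with traces, vanish on regular forms, and satisfy $\res(\omega\wedge\dlog\pi)=\res\bar\omega$ for regular $\omega$ (see \cite[Chapter 2]{Y}). Also $\dlog$ takes norms to traces. By (\ref{expl}) we are reduced to $L_r=\kappa((u_1))\cdots((u_r))((t))$.

Let $\res_u$ send $\omega\wedge\dlog\{u_1,\dots,u_r\}$ to $\omega$ when $\omega$ is a form on $F_s$, and let it kill the other monomial forms. It commutes with the exterior derivative, and the residue on $L_r$ is $(-1)^r\res_s\res_u$. So we must show that $\dlog\rho(\alpha)=\res_u\dlog\alpha$.

It suffices to check three kinds of symbols. For $\{\varepsilon,\phi_1,\dots,\phi_r\}$, differentiate (\ref{cc}). For $\{c,\phi_1,\dots,\phi_r\}$, both sides are $\det(w(\phi_j))\dlog c$. For a symbol in the $u_j$ alone, $2\alpha=0$ and both sides vanish.
\end{proof}

For $d=1$ these are the conditions of \cite[Theorem 1]{O}. They determine the symbol by \cite[Corollary 1]{O}.

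\subsection{Proof of Theorem \ref{t1}.}\label{pf1}

Fix a level $i$. All constructions below are compatible with a change of $i$.

\medskip\noindent{\em Step 1. Specialization.}
For $T$ flat and affine over $X$, consider the spectra
$$\mathsf H=K(T_\eta),\qquad \mathsf U=K(T_O\on X_s),\qquad \mathsf W=K(T_O/t^i),\qquad\mathsf V=\mathsf W/\mathsf U=E^i(T_O).$$
Filter $\mathsf H$ by the codimension of supports in $X_\eta$. Filter the other three by the codimension of supports in $X_s$. We get complexes $H^\bullet,U^\bullet,W^\bullet,V^\bullet$. Their summands are the homotopy groups of $K(T_x\on x)$ in the first two cases, and of $K(T_x/t^i\on x)$ and $E^i(T_x,x)$ in the last two. By Lemma~\ref{exc}, Remark~\ref{formal} applies to all four.

Let $\mathsf K^{[q]}$ be the colimit of $K(T_O\on Z)$ over the closed $Z\subset X_O$ both of whose fibres have dimension at most $d-q$. Every closed subset of $X_\eta$ of dimension at most $d-q$ has its closure in this family, because the closure is flat over $O$. Localization therefore gives $\mathsf H^{(q)}=\mathsf K^{[q]}/\mathsf U^{(q)}$. Reduction modulo $t^i$ maps $\mathsf K^{[q]}$ to $\mathsf W^{(q)}$. Thus $\spe:\mathsf H\to\mathsf V$ is a map of filtered spectra. It induces maps $\spe:H^q\to V^q$, natural in $T$, with
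\begin{equation}\label{spd}
\partial\spe=\spe\partial.
\end{equation}

The map $\mathsf V\to\Sigma\mathsf U$ is also filtered. Because of the suspension, the induced maps $b:V^q\to U^q$ satisfy $b\partial=-\partial b$. The composite $b\spe$ is the boundary map of $\mathsf U^{(q)}\to\mathsf K^{[q]}\to\mathsf H^{(q)}$. In other words, it is the component of the differential of $G^\bullet$ from horizontal points to points of $X_s$.

Now take $T=X$. Since $X_O$ is proper and flat over $O$, the functor $Rf_*$ preserves perfect complexes and commutes with base change. So $f_*$ maps each of the four spectra to its analogue for $\Spec O$, compatibly with $\spe$ and $b$. The filtrations vanish in degree $d+1$. Hence $f_*$ is defined on the terms of degree $d$ of the four complexes, and
\begin{equation}\label{push}
f_*\partial=0,
\end{equation}
because a boundary dies in the preceding step of the filtration.

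\medskip\noindent{\em Step 2. The symbols.}
For $I,J\subset[0,d]$, a flag of type $I|J$ consists of horizontal points with codimensions $I$, followed by points of $X_s$ with codimensions $J$ in $X_s$. The full flags over $s$ split into the types $[0,q]|[q,d]$ with $0\le q\le d$. The residue maps of $H^\bullet$ and $V^\bullet$ give
\begin{align*}
\theta_q=\nu_{0,q}\,\iota&:K_{n+d}(\A_{[0,q]|J})\to H^q(\emptyset|J)\qquad(J\subset[q,d]),\\
\lambda_q=f_*\nu_{q,d}&:V^q(\emptyset|[q,d])\to\pi_nE^i(O).
\end{align*}
On the type $[0,q]|[q,d]$ we define
$$f_*^s=(-1)^{d-q}\,\lambda_q\circ\spe\circ\,\theta_q,$$
and on flags not over $s$ we put $f_*^s=0$. Let $f_*^\Delta$ be the restriction of $f_*^s$ to the direct summand $K_{n+d}(K_\Delta)$. By Lemma~\ref{sum}, $f_*^s$ is summable at each level $i$. This proves property 1.

Moving $b$ across the $d-q$ differentials in $\lambda_q$ cancels the sign $(-1)^{d-q}$. Since $b\spe$ is a component of $\partial$, we obtain $bf_*^s=f_*\nu$ on the flags over $s$. Property 2 now follows from Proposition~\ref{nu}.

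\medskip\noindent{\em Step 3. The faces.}
Define $v_s$ to be the projection to the type $\emptyset|[0,d]$, followed by reduction modulo $t^i$ and by $f_*\nu_{0,d}\,\iota$ for the complex $W^\bullet$. Split $\beta$ according to the types $I|J$. Flags not in $X_O$ contribute nothing. There are five cases.

(a) Type $([0,q]\setminus l)|[q,d]$ with $l<q$. The missing point is horizontal. By Lemma~\ref{face} and $\partial\iota=0$, we have $\theta_q\alpha=0$.

(b) Type $[0,q]|([q,d]\setminus l)$ with $l>q$. The missing point lies in $X_s$. The element $\spe\theta_q\alpha$ is the image of $\spe\theta_q\beta$ under a face map. By Lemma~\ref{face}, and by (\ref{push}) if $l=d$, it is killed by $\lambda_q$.

(c) Type $[0,q-1]|[q,d]$ with $1\le q\le d$. The missing point can be of either kind. Put $\gamma=\theta_{q-1}\beta\in H^{q-1}(\emptyset|[q,d])$. By the last case of Lemma~\ref{face}, the horizontal points contribute
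$$(-1)^{d-q}\lambda_q(\spe\partial\gamma).$$
By the first case, the points of $X_s$ contribute
$$(-1)^{d-q+1}\lambda_{q-1}(e\spe\gamma)=(-1)^{d-q+1}\lambda_q(\partial\spe\gamma).$$
These cancel by (\ref{spd}).

(d) Type $\emptyset|[0,d]$. The missing point is the generic one. The element $\spe\theta_0\alpha$ is the image in $V^0$ of the reduction of $\beta$. So $f_*^s\alpha$ is the image of $(-1)^dv_s(\beta)$.

(e) Type $[0,d]|\emptyset$. Here $\spe\theta_d\alpha=e\spe\theta_d\beta$. So $f_*^s\alpha=f_*\spe\theta_d\beta=\spe f_*\theta_d\beta$, and $f_*\theta_d\beta=h(\beta)$ by Proposition~\ref{nu}.

Case (d) occurs only for $j=0$, and case (e) only for $j=N$. This proves property 3.\qed

\subsection{Proof of Theorem \ref{t2}.}

\noindent{\em Step 1. The rings.}
Put $R_j=\A(y_j,\dots,y_0)$ for $0\le j\le r$. These rings are flat over $O$. We construct maps $B_j\to R_j$ such that $R_j/\m_{y_j}R_j$ is finite over $B_j/t$.

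For $j=0$ take $\widehat O\to\widehat\OO_{X,x_N}$. Suppose that $B_{j-1}\to R_{j-1}$ is given. It extends to $D_j$, since $u_j$ lies in the radical of the complete ring $R_{j-1}$. The preimage of $\bar y_j$ in $\Spec R_{j-1}$ has dimension one, and $u_j$ cuts out its closed points. By completeness it is finite over $D_j/t$. Inverting $u_j$ and completing gives the required map $B_j\to R_j$.

The same argument, with $t$ in place of $u_j$, shows that the preimage of $\bar x_q$ in $\Spec R_r$ is finite over $B_r$. So $K^{(q)}_\Delta$ is finite over $L_r$.

\medskip\noindent{\em Step 2. Restriction of scalars.}
Let $B\to R$ be a map of noetherian flat $O$-algebras with $B$ regular, and let $Z\subset\Spec R$ be closed and finite over $B$. A perfect $R$-complex supported on $Z$ has finitely generated cohomology over $B$, so it is perfect over $B$. Likewise a perfect $R/t^i$-complex supported on $Z$ is perfect over $B/t^i$. Indeed, such complexes are generated by the reduction of a Koszul complex, and reduction commutes with restriction of scalars. So restriction of scalars acts on the spectra $E^i$ and commutes with $\spe$.

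In particular we get a map of localization sequences
$$\begin{array}{ccccc}
E^i(R_{j-1},y_{j-1})&\to&E^i(R_{j-1},\bar y_j)&\to&E^i(R_j,y_j)\\
\downarrow&&\downarrow&&\downarrow\\
E^i(D_j,V(t,u_j))&\to&E^i(D_j)&\to&E^i(B_j).
\end{array}$$
The right terms are identified by Lemma~\ref{exc}. The right square commutes because, on complexes with these supports, both horizontal functors just invert $u_j$. Let
$$\partial_j:\pi_{m+1}E^i(B_j)\to\pi_mE^i(B_{j-1})$$
be the lower boundary map followed by restriction of scalars to $B_{j-1}$.

The upper boundary maps are the steps of $\lambda_q$ on the flag $\Delta$. The last map of $\lambda_q$ is restriction of scalars to $B_0$. Restriction of scalars to $L_r$ factors through coherent complexes, so it sends $\theta_q\alpha$ to $\Nm\tau^q\alpha$, as in Proposition~\ref{nu}. Therefore at level $i$
$$f_*^\Delta=(-1)^r\,\partial_1\cdots\partial_r\circ\spe\circ\Nm_{K_\Delta^{(q)}/L_r}\circ\,\tau^q.$$

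\medskip\noindent{\em Step 3. Comparison with Kato's residue.}
Repeat the construction leading to (\ref{spd}) on $\Spec D_j$, with supports in the closed subsets that are finite over $B_{j-1}$. It shows that on $K^M_{m+1}(\Frac D_j)$ the map $\partial_j\spe$ equals (\ref{kato}) followed by $\spe$. This group maps onto $K^M_{m+1}(L_j)/U^{i+1}$, and both $\partial_j\spe$ and $\spe\rho_j$ kill $U^{i+1}$. Hence $\partial_j\spe=\spe\rho_j$ on $\hK^M_{m+1}(L_j)$. This proves item 1.

\medskip\noindent{\em Step 4. The case $n=1$.}
Put $A=B_{j-1}/t^i$. On the image of $K_{m+1}(A((u_j)))$, the map $\partial_j$ is induced by the usual boundary map to $K_m(A)$. This gives the congruence with $CC_r$.

At level $i=1$, the same observation shows that the integer $\rho\{\phi_1,\dots,\phi_r\}$ is the iterated tame symbol of the reductions of the $\phi_j$. This is the stated determinant. The formula for $\{c,\phi_1,\dots,\phi_r\}$ follows by linearity of (\ref{kato}). Finally, the two kinds of symbols generate $K^M_{r+1}(L_r)$, since $\{t,t\}=\{t,-1\}$.\qed

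\section{$K$-adeles, cohomology of $K$-sheaves and Gysin maps.}

\subsection{The adelic resolution.}

\begin{theorem}\label{t3}
Let $X$ be a smooth integral variety over any field. For every $n$, the map $\nu:K_n(\mathcal A_X)\to G^\bullet_n(X)$ is a quasi-isomorphism. Hence
$$H^p(K_n(\mathcal A_X))\simeq H^p(X,\mathcal K_n),\qquad H^n(K_n(\mathcal A_X))\simeq CH^n(X).$$
\end{theorem}

The main point is a Gersten property for the rings $\A_I$, which are in general not noetherian. We adapt the effacement method of \cite{Q,CHK}.

\begin{prop}\label{eff}
For $X$ as in Theorem~\ref{t3} and $I\ne\emptyset$, the sequence
$$0\to K_n(\A_I)\to G^0_n(I)\to G_n^1(I)\to\cdots$$
is exact.
\end{prop}
\begin{proof}
It suffices to show that every map $K^{(q+1)}(\A_I)\to K^{(q)}(\A_I)$ is zero on homotopy groups. Let $Z\subset X$ be closed, of codimension at least $q+1$. We look for a closed $Z'\supset Z$ of codimension at least $q$ such that $K_*(\A_I\on Z)\to K_*(\A_I\on Z')$ is zero.

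We use Gabber's presentation lemma (\cite[Theorem 3.1.1]{CHK} for infinite fields, \cite[Theorem 1.1]{HK} for finite ones). Each closed point of $Z$ has a neighbourhood $U$ with an \'etale map $\varphi:U\to\mathbf A^1_V$, where $V$ is an affine open subset of $\mathbf A^{\dim X-1}$. This map sends $Z\cap U$ isomorphically onto a closed subscheme $Y$ finite over $V$, and $\varphi^{-1}(Y)=Z\cap U$.

Cover $Z$ by finitely many such $U$. By (\ref{rec}), the flags not contained in $Z$ give a factor of $\A_I$ whose spectrum misses $Z$. Distribute the other flags among the sets $U$ according to their last points. The required vanishing passes to finite products of rings, by taking the union of the sets $Z'$, and to direct factors. So it suffices to treat $\A(M)$, where $M$ consists of all flags of type $I$ in $Z\cap U$.

Let $M'$ be the image of $M$ in $V$, and put $B=\A(M',\OO_V)$. Finite maps preserve dimension, so $M$ is the full preimage of $M'$ in $Z\cap U$. The infinitesimal neighbourhoods $Z_j$ of $Z\cap U$ in $U$ are finite over $V$. By (\ref{rec}) and (\ref{fin}),
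$$\A(M)=\varprojlim_j\A(M,\OO_{Z_j})=\varprojlim_jB\otimes_{\OO(V)}\OO(Z_j).$$
This gives a map $B[z]\to\A(M)$ of flat algebras over $\OO(\mathbf A^1_V)=\OO(V)[z]$, which is an isomorphism over $Y$. By Lemma~\ref{exc},
$$K(B[z]\on Y)\simeq K(\A(M)\on Z).$$

Let $Y'$ be the image of $Y$ in $V$. A perfect $B[z]$-complex $P$ supported on $Y$ is perfect over $B$ and supported on $Y'$. It suffices to see this for a Koszul generator, whose equations we may choose to include a monic polynomial. There is a functorial cofibre sequence
$$P\otimes_BB[z]\xrightarrow{\ z\otimes1-1\otimes z\ }P\otimes_BB[z]\longrightarrow P$$
of perfect complexes supported on $\mathbf A^1_{Y'}$. By additivity, the map $K_*(B[z]\on Y)\to K_*(B[z]\on\mathbf A^1_{Y'})$ is zero. So we may take for $Z'$ the union of $Z$ and the closure of $\varphi^{-1}(\mathbf A^1_{Y'})$. Its dimension is at most $\dim Z+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
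Let $C$ be the total complex of the groups $G^q(I)$ with $I\neq\emptyset$. Its differential is $\delta+(-1)^{|I|-1}\partial$. By Proposition~\ref{eff}, the map $\iota:K_n(\mathcal A_X)\to C$ is a quasi-isomorphism.

Fix $q$, and consider the complex $I\mapsto G^q(I)$ with $I=\emptyset$ included. Its terms vanish if $\min I<q$. Up to signs, what remains is the cone of the isomorphism $e$, so it is acyclic. Hence the diagonal map $\epsilon:G^\bullet(X)\to C$ is a quasi-isomorphism.

Define $\tilde\nu:C\to G^\bullet(X)$ to be $\nu_{q,r}$ on $G^q([q,r])$ and zero on the other summands. By Lemma~\ref{face} it is a morphism of complexes. Indeed, the face $j=r$ gives $\partial\tilde\nu$, and the interior faces give zero. The face $j=q$ has sign $(-1)^{r-q}$, so it cancels the term $(-1)^{r-q-1}\partial$ on $G^q([q+1,r])$.

We have $\tilde\nu\epsilon=\mathrm{id}$ and $\tilde\nu\iota=\nu$. So $\nu$ is a quasi-isomorphism. The last assertions follow from \cite[\S7]{Q}.
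\end{proof}

\subsection{The Gysin map.}

Return to the morphism $f:X\to S$ of the introduction, and let $s$ run over the points of codimension one of $S$. Let $\mathcal I_n(S)$ be the complex
$$K_n(F)\oplus\prod_s\hK_n(\OO_{S,s})\longrightarrow{\prod_s}'\,\hK_n(F_s),\qquad(a,(a_s))\mapsto(a-a_s),$$
placed in degrees $0$ and $1$. The prime means that $b$ kills almost all components. For $n=1$ this is the usual complex of ideles. The first projection and the maps $b$ define a morphism from $\mathcal I_n(S)$ to the truncated Gersten complex
$$G_n^{\le1}(S)=\Bigl[K_n(F)\to\bigoplus_sK_{n-1}(k(s))\Bigr].$$

\begin{theorem}\label{t4}
The maps
$$\alpha\mapsto\bigl(h(\alpha_{[0,d]}),\,(v_s(\alpha_{[1,N]}))_s\bigr)\ \text{ in degree }d,\qquad
\alpha\mapsto\Bigl(\sum_{\Delta\text{ over }s}f_*^\Delta(\alpha_\Delta)\Bigr)_s\ \text{ in degree }d+1$$
define a morphism of complexes $K_{n+d}(\mathcal A_X)^{\bullet+d}\to\mathcal I_n(S)$. Its composite with $\mathcal I_n(S)\to G_n^{\le1}(S)$ is $f_*\nu$.

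If $X$ and $S$ are smooth varieties over a field, then $H^0(\mathcal I_n(S))=H^0(S,\mathcal K_n)$ and $H^1(\mathcal I_n(S))\supset H^1(S,\mathcal K_n)$, with equality if $\dim S=1$ or $n=1$. The morphism induces the Gysin maps
$$H^{d+p}(X,\mathcal K_{n+d})\to H^p(S,\mathcal K_n),\qquad p=0,1.$$
In particular it induces $f_*:CH^{d+1}(X)\to CH^1(S)$.
\end{theorem}
\begin{proof}
The equality with $f_*\nu$ follows from the definition of $h$ and from property 2 of Theorem~\ref{t1}. It shows that the second map lands in the restricted product.

Let $\alpha$ have degree $d$. The faces $j=N$ and $j=0$ have signs $1$ and $(-1)^{d+1}$. So property 3 gives
$$f_*^s(\delta\alpha)=h(\alpha_{[0,d]})-v_s(\alpha_{[1,N]}),$$
as required.

Let $\alpha$ have degree $d-1$. The projections to horizontal flags and to flags in $X_s$ commute with $\delta$. The maps $\nu$ for $H^\bullet$ and $W^\bullet$ are morphisms of complexes by Lemma~\ref{face}. So $h(\delta\alpha)=0$ and $v_s(\delta\alpha)=0$ by (\ref{push}).

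Over a field, $\mathcal I_n(S)\to G_n^{\le1}(S)$ is onto with acyclic kernel, by Proposition~\ref{hat}. This gives the cohomology of $\mathcal I_n(S)$. The Gysin maps are induced by the direct image $f_*$ of Gersten complexes (see \cite{R}). It remains to apply Theorem~\ref{t3}.
\end{proof}

\subsection{Higher codimension on the base.}

Let $X$ and $S$ be smooth projective varieties over a field. Consider a homomorphism
$$\Phi:K_{d+p}(\A_{X,[0,d+p]})\to K_p(\A_{S,[0,p]}).$$
Call it a {\em local formula} for $f_*:CH^{d+p}(X)\to CH^p(S)$ if two conditions hold.
\begin{enumerate}
\item For $\alpha\in K_{d+p}(K_\Delta)$, the component of $\Phi(\alpha)$ at a flag $\Sigma$ vanishes unless $\Sigma$ is the image $f(\Delta)$ with repetitions removed.
\item For all $\alpha$, the cycles $\nu\Phi(\alpha)$ and $f_*\nu(\alpha)$ are rationally equivalent.
\end{enumerate}
For $p=1$, Theorem~\ref{t4} gives such a map, with values in the ideles.

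\begin{theorem}\label{t5}
Let $2\le p\le\dim S$. A local formula for $f_*:CH^{d+p}(X)\to CH^p(S)$ exists if and only if $f$ has finite fibres over all points of codimension $p$. In particular there is none when $d\ge1$.
\end{theorem}
\begin{proof}
Suppose that these fibres are finite. Then $d=0$, and $f$ is finite and flat over an open set $S'$ containing all points of codimension at most $p$. By (\ref{fin}), the flags over $S'$ give the ring $\A_{S,[0,p]}\otimes f_*\OO_X$. Let $\Phi$ be the projection to this factor followed by the transfer. The transfer is natural in $T$ and preserves the codimension of supports. So it commutes with the projectors, with $e$ and with $\partial$, and hence with $\nu$. The other flags end over points of codimension greater than $p$, so they do not contribute to $f_*\nu$. Thus $\Phi$ is a local formula.

Now suppose that the fibre over a point $s$ of codimension $p$ contains a curve. Let $c$ be the generic point of this curve and $x$ a closed point of it. Then $x$ has codimension $d+p$ in $X$. For a generization $z$ of $c$, put $l(z)=\dim\OO_{\overline{f(z)},s}$. We claim that there are generizations $y,z$ of $c$, with $z$ an immediate specialization of $y$, such that $l(y)-l(z)\ge2$.

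We have $l(c)=0$, and $l=p$ at the generic point of $X$. Choose $y$ with $l(y)\ge2$ and with minimal closure. Every immediate specialization $z$ of $y$ that generizes $c$ then has $l(z)\le1$. This proves the claim if $l(y)\ge3$.

Let $l(y)=2$, and let $a_1,a_2$ be a system of parameters of $\OO_{\overline{f(y)},s}$. Choose $u\in\OO_{\bar y,c}$ with residue transcendental over $k(s)$. Replacing $u$ by $u+1$ if necessary, we have $a_2-a_1u\ne0$. Let $z$ be a minimal prime over this element in $\OO_{\bar y,c}$.

Suppose that $l(z)=1$. Then $a_1\ne0$ at $z$, since otherwise both parameters would vanish there. So the image of $u$ in $k(z)$ is $a_2/a_1\in k(f(z))$. Take a valuation ring of $k(z)$ dominating $\OO_{\bar z,c}$. Its intersection with $k(f(z))$ dominates the one-dimensional ring $\OO_{\overline{f(z)},s}$, so its residue field is algebraic over $k(s)$. But that field contains the residue of $u$, a contradiction. Hence $l(z)=0$, and the claim follows.

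Extend $y,z$ to a flag $\Delta$ of type $[0,d+p]$ ending at $x$. Its image skips a codimension, so it is not a flag of type $[0,p]$. Let $\alpha$ be the symbol of a system of local parameters in one field factor of $K_\Delta$. If $\Phi$ is a local formula, all components of $\Phi(\alpha)$ vanish. So $\nu\Phi(\alpha)=0$ by Proposition~\ref{nu}. On the other hand, $\nu(\alpha)$ is a nonzero multiple of $[\bar x]$, and $f_*\nu(\alpha)$ is a nonzero multiple of $[\bar s]$. This cycle has nonzero degree on the projective variety $S$, which contradicts the second condition.
\end{proof}

\begin{remark}
The obstruction uses the target groups only through their iterated valuations. So it remains if the groups $K_p(K_\Sigma)$ are replaced by completions to which these valuations extend.
\end{remark}

\end{document}
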